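\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Large-data relaxation for the inviscid Oldroyd-B model]{Relaxation to equilibrium and uniform-in-time vanishing damping limit for the 2D inviscid Oldroyd-B model with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of the inviscid Oldroyd-B model with stress diffusion in $\R^2$, for the upper-convected, lower-convected and co-rotational derivatives. Decay and the uniform-in-time vanishing damping limit have been known for small data. We consider data of arbitrary size with positive conformation tensor. We first bound the enstrophy and the stress by a constant independent of time, damping and viscosity. We then show that the solutions relax to rest, at the optimal algebraic rate under the usual low-frequency condition. Consequently the damping and the viscosity can be sent to zero uniformly on $[0,\infty)$. The error in the damping parameter $a$ is at least of order $a^{1/2}$ whenever an explicit quantity computed from the data is nonzero. It is at most of this order if the viscosity is positive or the limit velocity lies in $L^1_tW^{1,\infty}_x$. The proof combines a scale-invariant entropy, a scalar equation for the double divergence of the stress, and a capacity estimate.

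\smallskip
\noindent{\it 2020 Mathematics Subject Classification}: 35Q35, 76A10, 35B40.

\noindent{\it Keywords}: Inviscid Oldroyd-B model; Large data; Optimal decay; Vanishing damping limit.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the planar Oldroyd-B system with stress diffusion,
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\pa_tu+u\cdot\na u+\na P=\dv\tau+\nu\Delta u,\qquad \dv u=0,\\[1ex]
\pa_t\tau+u\cdot\na\tau+a\tau+Q(\na u,\tau)=D(u)+\Delta\tau,\\[1ex]
(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{array}\right.
\end{equation}
The unknowns are the velocity $u$ and the symmetric stress $\tau$. With $D(u)$ and $\Omega$ the symmetric and skew parts of $\na u$,
\[
Q(\na u,\tau)=\tau\Omega-\Omega\tau-b\big(D(u)\tau+\tau D(u)\big).
\]
The values $b=1,0,-1$ give the upper-convected, co-rotational and lower-convected derivatives. The damping $a\in[0,1]$ is the inverse Weissenberg number. We allow $\nu\in[0,1]$, but the inviscid case $\nu=0$ is our main concern. For $b=\pm1$ the matrix $I+2b\tau$ is the conformation tensor, which is positive definite in the physical model.

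\subsection{The Oldroyd-B models and historical review}
We separate the known results into two cases.

\textbf{(1) The viscous case ($\nu>0$).} P. Constantin and M. Kliegl \cite{CK} proved global regularity for large data with nonnegative conformation tensor. Their bounds grow with time and are exponentially large in $1/\nu$. For creeping flow in bounded domains, see Y. Wang, S. Zhang and Z. Zhang \cite{WZZ}.

\textbf{(2) The inviscid case ($\nu=0$).} T. M. Elgindi and F. Rousset \cite{ER} obtained global solutions for large data when $Q=0$, and for small data when $Q\ne0$ and $a>0$. Small solutions with $a=0$ were constructed in \cite{CWZZ}, and their decay was studied in \cite{WWXZ}. Some special classes of large data appear in \cite{CYY}.

X. Cheng, Z. Luo, Z. Yang and C. Yuan \cite{CLYY} treated all $a\in[0,1]$ at once. For data which are small in $H^1$ and in a critical Besov space, they proved optimal decay and the uniform-in-time vanishing damping limit, with rate $a^{1/2}$ in $\R^2$. They single out the removal of smallness in $\R^2$ as a central question. The later work on fractional stress diffusion \cite{LLY,LL} also concerns small data. For large data and $b=\pm1$, we know of no published bound on the enstrophy which is uniform in time or in $\nu$.

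\subsection{Relevant models}
A close relative of \eqref{eq} is the planar inviscid resistive MHD system. There, global $H^1$ solutions exist for large data \cite{LZ,CW}, because the energy dissipation controls the full gradient of the magnetic field. For $b=\pm1$, the dissipation of \eqref{eq} gives no such control of the stress. In both systems the vorticity equation contains a singular integral of the vorticity, which obstructs $L^\infty$ estimates; see T. M. Elgindi and N. Masmoudi \cite{EM}.

\subsection{The main results}
Throughout, $b\in\{-1,0,1\}$ and
\begin{equation}\label{data}
u_0\in H^1,\quad \dv u_0=0,\qquad \tau_0=\tau_0^T\in H^2,\quad I+2b\tau_0>0\ \text{ on }\R^2.
\end{equation}
The last condition is void for $b=0$. Since $\tau_0$ is continuous and vanishes at infinity, the positivity is uniform.

We call a solution of \eqref{eq} \emph{admissible} if it is a limit in $C_{\rm loc}([0,\infty);L^2)$ of smooth solutions with parameters $(a_i,\nu_i)\to(a,\nu)$, $\nu_i>0$, whose data converge to $(u_0,\tau_0)$ in $H^1\times H^2$. The set of admissible solutions is denoted by $\mathcal S(a,\nu)$.

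\begin{theo}[Uniform-in-time bounds for large data]\label{th1}
Assume \eqref{data} and let $a,\nu\in[0,1]$. Then $\mathcal S(a,\nu)$ is not empty, and each of its elements satisfies
\begin{equation}\label{UB}
\sup_{t\ge0}\big(\|(u,\tau)\|_{H^1}+\|\tau\|_{L^\infty}\big)+\int_0^\infty\big(\|\na u\|_{L^2}^2+\|\na\tau\|_{H^1}^2\big)dt\le C.
\end{equation}
The constant depends only on $\|u_0\|_{H^1}$, $\|\tau_0\|_{H^2}$ and a positive lower bound for $I+2b\tau_0$. If $\nu>0$, the solution is unique. If $\nu=0$, it coincides on $[0,T]$ with any solution of the same regularity for which $\na u\in L^1(0,T;L^\infty)$.
\end{theo}

\begin{theo}[Relaxation and optimal decay]\label{th2}
Assume \eqref{data}. Then $\|(u,\tau)(t)\|_{H^1}\to0$ as $t\to\infty$, uniformly over all admissible solutions and all $a,\nu\in[0,1]$. If in addition $(u_0,\tau_0)\in\dot B^{-1}_{2,\infty}$, then
\begin{equation}\label{decay}
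\|(u,\tau)\|_{L^2}+(1+t)^{\frac12}\|\na(u,\tau)\|_{L^2}\le C_0(1+t)^{-\frac12},
\end{equation}
where $C_0$ depends only on the data.
\end{theo}

\begin{theo}[Uniform-in-time vanishing damping limit]\label{th3}
Assume \eqref{data}, and fix $\nu\in[0,1]$ and $s\in[0,1)$.

(1) If $(a_i,\nu_i)\to(0,\nu)$, every sequence of solutions in $\mathcal S(a_i,\nu_i)$ has a subsequence which converges in $L^\infty(0,\infty;H^s)$ to an element of $\mathcal S(0,\nu)$.

(2) Let $(u_0,\tau_0)\in\dot B^{-1}_{2,\infty}$ and $(u^a,\tau^a)\in\mathcal S(a,\nu)$. If $\nu>0$, or if $\na u^0\in L^1(0,\infty;L^\infty)$, then there is $C$ independent of $a$ such that
\[
\|(u^a,\tau^a)-(u^0,\tau^0)\|_{L^\infty(0,\infty;L^2)}\le Ca^{\frac12}.
\]

(3) Let $\nu=0$, $u_0\in\dot B^{-1}_{2,\infty}$, $\tau_0\in L^1$ and $M=\int\tr\tau_0\,dx+b\|u_0\|_{L^2}^2$. There is an absolute constant $c_*>0$ such that, for every choice of $(u^a,\tau^a)\in\mathcal S(a,0)$,
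\[
\liminf_{a\to0}a^{-\frac12}\|(u^a,\tau^a)-(u^0,\tau^0)\|_{L^\infty(0,\infty;L^2)}\ge c_*|M|.
\]
\end{theo}

\begin{rema}
The rate \eqref{decay} is that of \cite{CLYY}, now without smallness. Under the assumptions of (3), the proof also gives $\|\tau^0(t)\|_{L^2}\gtrsim|M|t^{-1/2}$ for large $t$. Thus neither exponent can be improved for any datum with $M\ne0$. In \cite{CLYY}, sharpness was shown on one explicit solution with $u=0$.
\end{rema}

\begin{rema}\label{rem}
We do not prove that the vorticity stays bounded when $\nu=0$. Global smoothness and uniqueness for large inviscid data are therefore not settled here. This is the reason for the subsequence in (1) and for the hypothesis on $u^0$ in (2). The range $0<|b|<1$ is not covered either.
\end{rema}

\subsection{Motivations, difficulties and main ideas}
Let $b=1$ and $\sigma=\tau+\frac12I$. Write $c=\frac12\tr\sigma$ and $h=\sqrt{\det\sigma}$, and let $k$ be the trace-free part of $\sigma/c$.

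\textbf{Difficulty (1):} The energy is only critical.

The energy controls $u$ in $L^2$ and the large values of $\tau$ in $L^1$. Both norms are invariant under the parabolic scaling. We pass to the enstrophy and correct it by $\int\tau:\na u$, a quadratic form of the structural variable of \cite{ER}. Positivity gives the main cubic term a good sign. What remains is expressed through the scalar $n=\dv\dv\tau$.

\textbf{Difficulty (2):} The dissipation degenerates for large stress.

In place of the logarithmic free energy of \cite{HL,BLM} we use $\frac12\|u\|_{L^2}^2+\int(c-h)$. Its dissipation is scale-invariant. It controls $c\na k$, but not $\na c$. However, $n$ solves a scalar drift-diffusion equation. After a correction, every term of its source contains $c\na k$ or $\na h$ (Lemma \ref{ident}). This is reminiscent of the magnetic potential in planar MHD.

\textbf{Difficulty (3):} Only a small power of a logarithm may be lost.

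If $\|\na u\|_{L^2}$ reaches $N$, it has doubled about $K=\log N$ times, while $c\na k$ has total size about $K^{1/2}$. The other factors involve $\na^2\sigma/c$. An estimate of Hamilton's type \cite{Ha} would bound them by $K$, which is too large. Proposition \ref{weights} gives $K^{1/4}$. Then each doubling costs so much dissipation that only boundedly many can occur. The idea of defeating a logarithmic loss by a small time integral goes back to \cite{CM}.

\textbf{Difficulty (4):} The time interval is infinite.

The errors accumulate with time, and the damping of the vorticity by the stress degenerates where $c$ is large. A capacity estimate shows that each instant at which $c$ exceeds $3$ somewhere costs dissipation at least of order $1/K$. At the other instants the damping is effective. This bounds the duration of a doubling by quantities which we can absorb.

\textbf{Difficulty (5):} Decay must be proved without smallness.

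We use Fourier splitting \cite{Sc} in the interpolation form of \cite{GW}. The logarithm of the negative Besov norm turns out to grow no faster than a multiple of the rate at which the $H^1$ norm decreases. So no iteration is needed.

\subsection{Organization of the paper}
Section 2 contains the notation and known tools. Section 3 proves two linear parabolic estimates. Section 4 describes the structure of the stress equation, and Section 5 proves \eqref{UB} for smooth solutions. Decay and the vanishing damping limit are treated in Section 6.

\section{Notations and preliminaries}
\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $G_s$ for the heat kernel. We set
\begin{gather*}
(\na u)_{ij}=\pa_ju_i,\qquad u=(-\pa_2\psi,\pa_1\psi),\qquad \omega=\Delta\psi,\qquad W=\dv\tau,\qquad n=\dv W,\\
D_t=\pa_t+u\cdot\na,\qquad L=D_t-\Delta,\qquad L_a=L+a,\qquad \pi=(-\Delta)^{-1}\dv\dv(u\otimes u).
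\end{gather*}
For plane vectors, $X\wedge Y=X_1Y_2-X_2Y_1$, and $\{f,g\}=\na f\wedge\na g$. A \emph{smooth solution} belongs to $C([0,T];H^m)$ for every $m$. In Sections 4--6, implicit constants depend only on the quantities listed in Theorem \ref{th1}, unless stated otherwise. In particular they do not depend on $T$, $a$ or $\nu$.

The map $\tau\mapsto\tau-(\tr\tau)I$ is an isometry. It changes $\dv\tau$ by a gradient and turns \eqref{eq}--\eqref{data} with $b=-1$ into the same problem with $b=1$. It is therefore enough to prove the a priori estimates for $b=0$ and $b=1$.

\subsection{Preliminaries}
We first list three known facts on scalar equations.

\begin{lemm}\label{known}
Let $u$ be bounded, smooth in $x$ and divergence free, and let $\mathcal P_{t,s}$ be the propagator of $L$.

(1) $\mathcal P_{t,s}$ is positive, contracts each $L^p$, and $\|\mathcal P_{t,s}g\|_\infty\le C(t-s)^{-1/p}\|g\|_p$ with an absolute $C$.

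(2) If $\sup_t\|u\|_2\le B$, there is $\alpha_0(B)>0$ such that, for $0<\alpha\le\alpha_0$,
\[
[\mathcal P_{t,s}g]_{C^\alpha}\lesssim_B(t-s)^{-\frac1p-\frac\alpha2}\|g\|_p.
\]

(3) Let $\sup_t(\|u\|_4+\|V\|_2)\le B$. The fundamental solution of $L-V$ is $\gtrsim_B1$ for $|x-y|\le2$ and $2\le t-s\le3$. A positive solution of $Lv=Vv$ on $[-1,3]\times\R^2$ satisfies $\sup_{[0,1]\times\square}v\lesssim_B\inf_\square v(3,\cdot)$ for each unit square $\square$.
\end{lemm}

Part (1) is Nash's estimate \cite{Na}. Since $\|\psi\|_{BMO}\lesssim\|u\|_2$, part (2) follows from (1) and the H\"older estimate implied by the Harnack inequality \cite[Theorem 1.1]{SSSZ}; see also \cite{FV}. Part (3) is contained in \cite{Ar}. We also use the Calder\'on--Zygmund and Wente inequalities \cite{CLMS},
\begin{equation}\label{wente}
\|\pi\|_r\lesssim_r\|u\|_{2r}^2\quad(1<r<\infty),\qquad\|\na\pi\|_2\lesssim\|\na u\|_2^2.
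\end{equation}

\begin{lemm}\label{enst}
A smooth solution of \eqref{eq} satisfies
\begin{equation}\label{ens}
\frac d{dt}\Big(\frac12\|\na u\|_2^2-\int\tau:\na u\Big)+A\le2\|W\|_2^2+\int n\pi+a\int\tau:\na u,
\end{equation}
where $A\ge(\frac12-C\|\tau\|_\infty)\|\na u\|_2^2$. If $b=1$, then $A=\int\tr\big(\na u\,(\tau+\frac12I)\,\na u^T\big)$.
\end{lemm}
\begin{proof}
In the plane, $\frac12\frac d{dt}\|\na u\|_2^2=-\int W\cdot\Delta u-\nu\|\Delta u\|_2^2$. Also
\[
\frac d{dt}\int\tau:\na u=\int\pa_t\tau:\na u-\int W\cdot\pa_tu,\qquad\pa_tu=-u\cdot\na u-\na\pi+\mathbb PW+\nu\Delta u,
\]
with $\mathbb P$ the Leray projector. On subtracting, the contribution of $\Delta\tau$ cancels $\int W\cdot\Delta u$, and the two transport terms combine into $\int\tau:(\na u)^2$. The viscous terms are at most $\frac14\|W\|_2^2$. This gives \eqref{ens} with
\[
A=\int(D(u)-Q):\na u-\int\tau:(\na u)^2.
\]
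For $b=1$ and $\sigma=\tau+\frac12I$, use $D(u)-Q=\na u\,\sigma+\sigma\na u^T$ and $\int\tr(\na u)^2=0$.
\end{proof}

\section{Two estimates for linear parabolic equations}
In this section $u$ is divergence free and constants depend only on $B$. All functions are bounded together with their spatial derivatives, and the coefficients are piecewise continuous in time. These qualitative assumptions do not enter the constants.

\subsection{Logarithmic derivatives of positive solutions}
\begin{prop}\label{weights}
Let $Lv=Vv$ on $(-\infty,1]\times\R^2$, where $\sup_t(\|u\|_{H^1}+\|V\|_2)\le B$, $v>0$ and $|\log v|\le K$, $K\ge2$. Then on $[0,1]\times\R^2$,
\[
\frac{|\na^2v|}v+\frac{|\na v|^2}{v^2}\le\Xi_1+\Xi_2,\qquad\|\Xi_1\|_{L^2_{t,x}}+\|\Xi_2\|_{L^{288}_{t,x}}\lesssim K^{\frac14}.
\]
\end{prop}
\begin{proof}
Put $w=\log v$, so that $Lw-|\na w|^2=V$.

\textbf{Step 1: Comparison with the heat flow.}
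Fix $t_0$. For $|\beta|\le\frac12$ and $\alpha=1-\beta$, let
\[
\Phi_\beta(t)=\alpha\log\big(e^{(t-t_0)\Delta}e^{w(t_0)/\alpha}\big).
\]
For $\beta\ne0$, let $Z=Z_\beta>0$ solve
\[
\pa_tZ+\beta^{-1}u\cdot\na Z-\Delta Z=UZ,\qquad Z(t_0)=1,\qquad U=\frac V\beta+\frac{\alpha|u|^2}{4\beta^2}.
\]
Completing the square, we find for $\Psi=\Phi_\beta+\beta\log Z$ that
\[
L\Psi-|\na\Psi|^2=V+\alpha\beta\Big|\frac{\na\Phi_\beta}\alpha-\na\log Z+\frac u{2\beta}\Big|^2.
\]
Hence the maximum principle gives, for $0<\eta\le\frac12$,
\begin{equation}\label{comp}
\Phi_{-\eta}-\eta\log Z_{-\eta}\le w\le\Phi_\eta+\eta\log Z_\eta.
\end{equation}

\textbf{Step 2: Bounds for $Z$.}
By Duhamel's formula $Z\le1+\cK Z$, where
\[
\cK f(t)=\int_{t_0}^t\Big(G_{t-s}*(|U|f)+|\na G_{t-s}|*(|u/\beta|f)\Big)ds.
\]
We have $\|U\|_2\lesssim\beta^{-2}$ and $\|u/\beta\|_4\lesssim|\beta|^{-1}$, while
\[
\|e^{|\cdot|}G_s\|_2\lesssim s^{-\frac12}e^{Cs},\qquad\|e^{|\cdot|}\na G_s\|_{4/3}\lesssim s^{-\frac34}e^{Cs}.
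\]
So, with $\Lambda=C\beta^{-4}$ and $C$ large, every $1$-Lipschitz function $d(x)$ satisfies
\begin{equation}\label{Kw}
\cK e^{\Lambda(t-t_0)-d}\le\tfrac14e^{\Lambda(t-t_0)-d}.
\end{equation}
The choice $d=0$ shows that
\begin{equation}\label{Zb}
Z\le2e^{\Lambda(t-t_0)}.
\end{equation}

Now let $S\ge1$ and $t_0\le t\le t_0+S$. For a small $c_1$, the time lags below $c_1\beta^4$ contribute at most $\frac18$ to $\cK1$. The other lags contribute at most
\[
\gamma(x)=C\beta^{-6}\int_{t_0}^{t_0+S}e^{-|\cdot|/\sqrt S}*(|U|+|u/\beta|)\,ds.
\]
Since $\|\gamma\|_2\lesssim S^2\beta^{-8}$ and $\gamma(y)\ge e^{-|x-y|}\gamma(x)$, the set $\mathcal B=\{\gamma\ge\frac18\}$ meets at most $CS^4\beta^{-16}$ unit lattice squares.

Let $d=\operatorname{dist}(\cdot,\mathcal B)$ and $\Theta=2+2e^{\Lambda(t-t_0)-d}$. On $\mathcal B$ we have $Z\le\Theta$ by \eqref{Zb}. Off $\mathcal B$ we have $\cK\Theta\le\Theta/4$ by \eqref{Kw}. Therefore $m_0=\sup Z/\Theta$ obeys $m_0\le\max(1,\frac12+\frac{m_0}4)$, and $m_0\le1$. We conclude that
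\begin{equation}\label{Zgood}
Z\le4\ \text{ on }[t_0,t_0+S],\ \text{ outside at most }CS^6\beta^{-24}\text{ unit lattice squares.}
\end{equation}

\textbf{Step 3: Bounds for $\Phi_\beta$.}
Suppose that $|w(t_0,x)-w(t_0,y)|\le d_0+m|x-y|$, where $d_0\ge1$ and $m^2S\le d_0$. We claim that at $t=t_0+S$, with absolute constants,
\begin{equation}\label{Phi}
|\Phi_\beta-w(t_0)|+|\pa_\beta\Phi_\beta|+S|\pa_t\Phi_\beta|\lesssim d_0,\qquad|\na\Phi_\beta|\lesssim\sqrt{d_0/S}.
\end{equation}
Let $\mu$ be the probability measure with density proportional to $\exp(w(t_0,x+\sqrt Sy)/\alpha-|y|^2/4)$. As $|w(t_0,x+\sqrt Sy)-w(t_0,x)|\le d_0+\sqrt{d_0}|y|$, we have $|\Phi_\beta-w(t_0,x)|\lesssim d_0$ and $\int|y|^2d\mu\lesssim d_0$. The claim follows from
\[
\na\Phi_\beta=\frac\alpha{2\sqrt S}\int y\,d\mu,\quad\pa_t\Phi_\beta=\frac\alpha S\int\Big(\frac{|y|^2}4-1\Big)d\mu,\quad\alpha\pa_\beta\Phi_\beta=\int w\,d\mu-\Phi_\beta.
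\]

\textbf{Step 4: A modulus of continuity.}
Assume that $|w(t,x)-w(t,y)|\le d_0+m|x-y|$ at all times. Take $S=d_0/m^2$ and $t_0=t-S$. By \eqref{comp}, \eqref{Zb} and \eqref{Phi},
\[
|w(t,x)-w(t,y)|\le C_*m|x-y|+C_*\eta d_0+2C_\eta(1+d_0/m^2),
\]
where $C_*\ge2$ is absolute and $C_\eta\ge1$. Fix $\eta$ so that $\theta=(C_*+2)\eta\le C_*^{-16}$. If $m^2\ge C_\eta/\eta$, we may thus replace $(d_0,m)$ by $(\theta d_0+2C_\eta,C_*m)$.

Start from $(2K,\sqrt{C_\eta/\eta})$ and iterate until $\theta^iK\le1$. This ends with $d_0\lesssim1$ and $m\lesssim K^{1/16}$. The same three inequalities then give $|w(t,x)-w(t-S,x)|\lesssim1$ for $S\le K^{-1/8}$.

We now rescale parabolically so that the length $K^{-1/16}$ becomes $1$. The hypotheses are preserved. Undoing the scaling and summing over time slabs costs at most a factor $K^{1/8}$. It remains to prove the bound $K^{1/8}$ on one unit slab $[t_*-1,t_*]\times\R^2$.

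\textbf{Step 5: The oscillation is small on most cylinders.}
For a unit lattice square $\square$, let $o_\square$ be the oscillation of $w$ on $\mathcal C_\square=[t_*-4,t_*]\times5\square$. Step 4 gives $o_\square\lesssim1$.

Given $\ep\in(0,1]$, take $\eta=\ep/K$ and $t_0=t_*-4-K/\ep^2$. Apply \eqref{Phi} with $d_0=2K$ and $m=0$. On $\mathcal C_\square$, both $|\Phi_{\pm\eta}-\Phi_0|$ and the oscillation of $\Phi_0$ are $\lesssim\ep$. By \eqref{comp} and \eqref{Zgood}, $o_\square\lesssim\ep$ for all but $C(K/\ep)^{36}$ squares. Summing over dyadic $\ep$, we obtain
\[
\|(o_\square)\|_{\ell^{288}}\lesssim K^{\frac18}.
\]

\textbf{Step 6: Derivatives.}
On $\mathcal C_\square$ put $y=v/v_\square-1$, where $v_\square$ is one value of $v$ there. Then $|y|\lesssim o_\square\lesssim1$ and $Ly=V(1+y)$.

On a smaller cylinder, $\na y$ is bounded in every $L^p_{t,x}$, $p<\infty$. This follows from the interior $L^p$ estimates for the heat equation \cite{LSU}, because $uy$ is bounded in $L^\infty_tL^p_x$ and $V$ in $L^\infty_tL^2_x$. Duhamel's formula with a cutoff then bounds $\na y$ in $L^\infty_tL^4_x$. So on a still smaller cylinder,
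\[
\|(\pa_t-\Delta)y\|_{L^2_{t,x}}\lesssim\kappa_\square:=\|V\|_{L^2(\mathcal C_\square)}+\|u\|_{L^2_tL^4_x(\mathcal C_\square)},\qquad\sum_\square\kappa_\square^2\lesssim1.
\]
Let $y_1$ be the heat potential of this source. Then $\|\na^2y_1\|_{L^2_{t,x}}+\|\na y_1\|_{L^4_{t,x}}\lesssim\kappa_\square$. The function $y-y_1$ is caloric, so its first two derivatives are $\lesssim o_\square+\kappa_\square$ on $[t_*-1,t_*]\times\square$. There we take
\[
\Xi_1=C(|\na^2y_1|+|\na y_1|^2+\kappa_\square),\qquad\Xi_2=Co_\square.\qedhere
\]
\end{proof}

\subsection{The dual problem}
\begin{prop}\label{dual}
Let $a\ge0$ and let $q$ solve
\begin{equation}\label{q}
-D_tq-\Delta q+aq=g\quad\text{on }[t_0,t_1],\qquad q(t_1)=0.
\end{equation}
Assume that $\|u\|_{H^1}$, $\|\na g\|_2$ and $\|g\|_r$, $1<r\le2$, are at most $B$ (or $B_r$) at all times. Then, uniformly in $a$ and in the length of the interval,
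\[
\|\na q\|_p\lesssim_p1\quad(2<p\le\infty),\qquad\|\na^2q\|_p+\|D_tq\|_p\lesssim1\quad(2\le p\le4).
\]
\end{prop}
\begin{proof}
Apply Lemma \ref{known}(2) backward in time. For each small $\alpha>0$, choosing $r$ close to $1$, we get
\[
[q]_{C^\alpha}\lesssim\int_0^1s^{-\frac14-\frac\alpha2}ds+\int_1^\infty s^{-\frac1r-\frac\alpha2}ds\lesssim1.
\]
Next write $q(t)=\int_0^{t_1-t}e^{-as}e^{s\Delta}f(t+s)\,ds$ with $f=g+u\cdot\na q$. Since $\dv u=0$,
\[
\na e^{s\Delta}(u\cdot\na q)(x)=\int\na^2G_s(x-y)\,u(y)\,(q(y)-q(x))\,dy.
\]
For $2<p<\infty$, the $L^p$ norm of this function is $\lesssim s^{-1+\frac\alpha2}\min(1,s^{\frac1p-\frac12})$. This is integrable on $(0,\infty)$ if $\alpha<1-\frac2p$. Also $\|\na e^{s\Delta}g\|_p\lesssim s^{-\frac12}\min(1,s^{\frac1p-\frac1r})$, which is integrable for $r$ close to $1$. Thus $\|\na q\|_p\lesssim1$.

Let $m=\sup_t\|\na^2q\|_4$. Then $\|\na q\|_\infty\lesssim1+m$, so $\|f\|_{3/2}\lesssim1$ and $\|\na f\|_2\lesssim1+m$. Hence
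\[
\|\na^2e^{s\Delta}f\|_4\lesssim\min\big(s^{-\frac34}(1+m),s^{-\frac{17}{12}}\big),\qquad\|\na^2e^{s\Delta}f\|_2\lesssim\min\big(s^{-\frac12}(1+m),s^{-\frac76}\big).
\]
Splitting the time integral at a small $s$ gives $m\lesssim1$, and then $\|\na^2q\|_2\lesssim1$. Finally $a\|q\|_p\le\sup_t\|g\|_p$, so the equation bounds $D_tq$.
\end{proof}

\section{The structure of the stress equation for $b=1$}
Let $(u,\tau)$ be a smooth solution on $[0,T]$ with $b=1$ and data satisfying \eqref{data}. The tensor $\sigma=\tau+\frac12I$ solves
\begin{equation}\label{sig}
L_a\sigma=\na u\,\sigma+\sigma\na u^T+\tfrac a2I.
\end{equation}
We write
\[
\sigma=c(I+\hat k),\qquad\hat k=\begin{pmatrix}k_1&k_2\\k_2&-k_1\end{pmatrix},\qquad\rho=\sqrt{1-|k|^2},\qquad h=c\rho,\qquad H(t)=\|h(t)\|_\infty.
\]

\subsection{Entropy and estimates below a given enstrophy}
The stretching term in \eqref{sig} does not change $\det\sigma$. As long as $\sigma>0$, the chain rule therefore gives
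\begin{equation}\label{ch}
L_ac=\sigma:\na u+\frac a2,\qquad L_ah=F+\frac a2,\qquad F=\frac{c|\na k|^2}\rho+\frac{c|k\cdot\na k|^2}{\rho^3}+\frac a2\Big(\frac1\rho-1\Big)\ge0.
\end{equation}
By the maximum principle $h\ge\inf h(0)\gtrsim1$. Hence $\sigma>0$ on all of $[0,T]$, and $\sigma\ge\frac{h^2}{2c}I$. We define the dissipation
\[
\cD(t)=\int\Big(F+\frac{|\na h|^2}{h^2}\Big)dx.
\]

\begin{lemm}\label{entropy}
We have
\begin{equation}\label{ent}
\sup_t\Big(\|u\|_2^2+\int(c-h)+\int\min(|\tau|,|\tau|^2)\Big)+\int_0^T\Big(\cD+a\int\Big(c-h+\frac{(h-\frac12)^2}h\Big)\Big)dt\lesssim1.
\end{equation}
Moreover, for each $\Lambda\ge1$,
\begin{equation}\label{ent2}
\int_{\{c\le\Lambda\}}|\na\tau|^2\lesssim_\Lambda\cD,\qquad\int c|k||\na k|\lesssim\cD^{\frac12}.
\end{equation}
\end{lemm}
\begin{proof}
From \eqref{ch} and the velocity equation,
\[
\frac d{dt}\Big(\frac12\|u\|_2^2+\int(c-h)\Big)+\int F+a\int(c-h)+\nu\|\na u\|_2^2=0.
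\]
For a convex function $\Phi$ with $\Phi(\frac12)=\Phi'(\frac12)=0$, we also have
\begin{equation}\label{hent}
\frac d{dt}\int\Phi(h)+\int\Phi''(h)|\na h|^2+a\int\Phi'(h)(h-\tfrac12)=\int\Phi'(h)F.
\end{equation}
Take $\Phi=h-\frac12-\frac12\log2h$, for which $\Phi'\le1$. Since $\min(|\tau|,|\tau|^2)\lesssim c-h+\Phi(h)$, we obtain \eqref{ent}.

On $\{c\le\Lambda\}$ we have $\rho\gtrsim_\Lambda1$ and $\na c=\rho^{-1}\na h+c\rho^{-2}k\cdot\na k$. This gives the first bound in \eqref{ent2}. The second follows from $c|\na k|^2\le F$ and $c|k|^2\le2(c-h)$.
\end{proof}

\begin{lemm}\label{level}
Suppose $\|\na u\|_2\le N$ on $[0,T]$, where $N\ge1$, and put $K=2+\log N$. There are constants $c_0,C_1>0$, independent of $N$, such that the following hold on $[0,T]$.

(1) $\|\tau\|_2\lesssim N$, $\ \|\tau\|_\infty+\|\na\tau\|_2\lesssim N^2$ and $\|\na\tau\|_4\lesssim N^{5/2}$.

(2) $\frac d{dt}\|W\|_2^2\lesssim N^6$, and $\|\na u(t')\|_2\le\|\na u(t)\|_2+N/4$ if $0\le t'-t\le c_0N^{-2}$.

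(3) $\int_0^T(H-C_1)_+dt\lesssim K$.

(4) At each time, either $c\le3$ on $\R^2$, or $\cD\gtrsim1/K$.
\end{lemm}
\begin{proof}
(1) By \eqref{ent}, $\tau$ is bounded in $L^1+L^\infty$. Apply Duhamel's formula to $L_a(c-\frac12)=\sigma:\na u$ over a time $\theta N^{-2}$, or from $t=0$ if that is shorter. Lemma \ref{known}(1) gives
\[
\sup_t\|c\|_\infty\lesssim\theta^{-1}N^2+\theta^{\frac12}\sup_t\|c\|_\infty.
\]
A small $\theta$ yields $\|\tau\|_\infty\lesssim N^2$. Then \eqref{ent} gives $\|\tau\|_2\lesssim N$.

Next, $\|(\pa_t-\Delta)\tau\|_2\lesssim N^3+N^{1/2}\|\na\tau\|_4$. The same argument with the heat kernel gives
\[
\sup_t\|\na\tau\|_4\lesssim\theta^{-\frac12}N^{\frac52}+\theta^{\frac14}\sup_t\|\na\tau\|_4.
\]
Hence $\|\na\tau\|_4\lesssim N^{5/2}$ and $\|(\pa_t-\Delta)\tau\|_2\lesssim N^3$. One more use of Duhamel's formula bounds $\|\na\tau\|_2$.

(2) Energy estimates for the heat equation give the first claim, as well as $\int_t^{t'}\|\Delta\tau\|_2^2\lesssim N^4+N^6(t'-t)$. The second claim follows from $\frac d{dt}\|\omega\|_2\lesssim\|\Delta\tau\|_2$.

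(3) We have $F\lesssim c^2h^{-3}|\na\tau|^2+|\tau|$, so $\|F\|_2\lesssim N^9$. In Duhamel's formula for $h$, the time lags above $1$ and below $N^{-18}$ therefore contribute $O(1)$. With $\cD=0$ for negative times, this leaves
\[
H(t)\le C_1+C\int_{N^{-18}}^1\cD(t-s)\frac{ds}s.
\]
Integrate in $t$ and use \eqref{ent}.

(4) Suppose $c(x_0)>3$, and let $\chi=\min((c-1)_+,1)$. By (1) and Morrey's inequality, $\chi=1$ on a disc about $x_0$ of radius $r\sim N^{-5}$. By \eqref{ent}, $\|\chi\|_2\lesssim1$. So the mean of $\chi$ is at most $\frac12$ on some concentric circle of radius $R\lesssim1$. Comparing the circular means, we get $\frac12\lesssim(\log(R/r))^{1/2}\|\na\chi\|_2$. Now apply \eqref{ent2}.
\end{proof}

We will use the scaling $(u,\sigma)\mapsto(\ell u,\ell^2\sigma)(\ell^2t,\ell x)$. It preserves $\|u\|_2$ and the form of \eqref{sig}, with $a$ and the equilibrium value $\frac12$ multiplied by $\ell^2$.

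\subsection{Control of the anisotropy}
\begin{lemm}\label{aniso}
In the setting of Lemma \ref{level}, let $\ell\le1/N$, $J=[t,t+\ell^2]$ and $J^*=[t-\ell^2,t+3\ell^2]\subset[0,T]$. With $\mu=\int_{J^*}\cD$ and $\lambda=\int_{J^*}H$,
\[
\|c\na k\|_{L^2(J\times\R^2)}^2\lesssim\ell^{-2}\mu(\mu+\lambda).
\]
\end{lemm}
\begin{proof}
Rescale so that $J=[0,1]$, and call the new equilibrium value $\bar\sigma$. Choose $t_-\in[-1,0]$ with $H(t_-)\le\lambda$. Put $V_1=\sigma:\na u/c$ and $\varpi=h^2/c=c(1-|k|^2)$. By the chain rule,
\[
(L_a-V_1)c=a\bar\sigma,\qquad(L_a+V_1)\varpi=2c|\na k|^2+a\bar\sigma(1+|k|^2).
\]
For $t\ge t_-$ split $\varpi=\varpi_0+\varpi_1$, where $(L_a+V_1)\varpi_1=2c|\na k|^2$ and $\varpi_1(t_-)=0$. Split also $h=h_0+h_1$, where $L_ah_1=F$ and $h_1(t_-)=0$. Then $0\le h_0\le\lambda$, $h_1\ge0$ and $\|h_1(3)\|_1\le\mu$.

The function $\varpi_0$ is positive, and the geometric mean is concave and homogeneous. Hence
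\[
L_a\sqrt{c\varpi_0}\ge\frac{\sqrt{c\varpi_0}}2\Big(\frac{a\bar\sigma}c+\frac{a\bar\sigma}{\varpi_0}\Big)\ge a\bar\sigma=L_ah_0.
\]
Since $\sqrt{c\varpi_0}=h_0$ at $t_-$, it follows that $c\varpi_0\ge h_0^2$. Thus $c\varpi_1\le h^2-h_0^2\le h_1(2\lambda+h_1)$.

Both $V_1$ and $Lc/c$ are bounded in $L^\infty_tL^2_x$. Apply Lemma \ref{known}(3), using the Harnack inequality for $c$ and the lower bound of the fundamental solution for $\varpi_1$. For each unit square,
\[
\int_0^1\!\!\int_\square c^2|\na k|^2\lesssim\inf_\square(c\varpi_1)(3,\cdot)\le m_\square(2\lambda+m_\square),\qquad m_\square=\int_\square h_1(3)\,dx.
\]
Sum over the lattice and use $\sum m_\square\le\mu$.
\end{proof}

\subsection{The double divergence of the stress}
\begin{lemm}\label{ident}
Let $q$ solve \eqref{q} with $g\in C([t_0,t_1];H^m)$ for all $m$. Set
\begin{gather*}
\mathcal J=\int\big(nq+ck_1\{k_2,q\}-ck_2\{k_1,q\}\big),\qquad\Xi=\frac{|\na^2\sigma|}c+\frac{|\na\sigma|^2}{c^2},\\
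\Upsilon=\Big(|\na u|+\frac{a|\tau|}c+\Xi\Big)|\na q|+\Xi^{\frac12}\big(|\na^2q|+|D_tq|\big).
\end{gather*}
Then
\[
\Big|\frac{d\mathcal J}{dt}+\int ng\Big|\lesssim\int|\omega||\na h||\na q|+\int c|\na k|\Upsilon.
\]
\end{lemm}
\begin{proof}
Taking the divergence of \eqref{sig} twice, we find
\[
L_aW=W\cdot\na u+\sigma_{ij}\pa_{ij}u,\qquad L_an=\dv(\sigma_{ij}\pa_{ij}u)=\{\pa_{ij}\psi,\sigma_{ij}\}.
\]
The form $\int f_1\{f_2,f_3\}$ is invariant under cyclic permutations. Hence
\begin{equation}\label{nq}
\frac d{dt}\int nq+\int ng=\int\big((I+\hat k):\na^2\psi\big)\{c,q\}+\int c\,\pa_{ij}\psi\,\{\hat k_{ij},q\}.
\end{equation}
The last integrand is $O(c|\na k|\Upsilon)$.

To treat the other term, let $z=ck$. The trace-free part of \eqref{sig} reads
\[
L_az_1=-2c\,\pa_{12}\psi-\omega z_2,\qquad L_az_2=c(\pa_{11}-\pa_{22})\psi+\omega z_1.
\]
So $k\wedge Lz=c(\hat k:\na^2\psi+|k|^2\omega)$. On the other hand $Lz=cLk+kLc-2\na c\cdot\na k$. With $\theta=k_1\na k_2-k_2\na k_1$, we arrive at
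\begin{equation}\label{key}
(I+\hat k):\na^2\psi=k\wedge D_tk-\dv\theta-2\theta\cdot\na\log c+\rho^2\omega.
\end{equation}
Insert this into \eqref{nq}. After an integration by parts, the two terms with $\theta$ are $O(\int c|\na k|\Upsilon)$. For the last term, use $\rho^2\na c=\rho\na h+c\,k\cdot\na k$.

It remains to cancel $\int(k\wedge D_tk)\{c,q\}$. Since $\dv u=0$,
\[
\frac d{dt}\int f_1\{f_2,f_3\}=\int\big(D_tf_1\{f_2,f_3\}+D_tf_2\{f_3,f_1\}+D_tf_3\{f_1,f_2\}\big).
\]
Apply this to the last two terms of $\mathcal J$. The terms without a factor $\na k$ add up to $-\int(k\wedge D_tk)\{c,q\}$. All the others are bounded pointwise by $C|\na k|(|D_t\sigma||\na q|+|\na\sigma||D_tq|)$. By \eqref{sig}, this is $O(c|\na k|\Upsilon)$.
\end{proof}

Fix a smooth function $\chi$ with $\chi(r)=r$ for $r\le\frac12$ and $\chi$ constant for $r\ge1$. Write $\tr\tau=g_1+g_2$ with $g_2=\chi(\tr\tau)$. By Lemma \ref{entropy},
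\begin{equation}\label{g12}
\|g_1\|_1\lesssim1,\qquad\|\na g_2\|_2^2\lesssim\cD.
\end{equation}
We also set $\cN(t)=\|\na u\|_2+\|\tau\|_2+\int c|k||\na k|$.

\begin{prop}\label{main}
Suppose $\|\na u\|_2\le2N$ on $[0,T]$, where $N\ge1$. Put $K=2+\log N$ and $\ell^2=c_0N^{-2}/16$, assuming as we may that $c_0\le1$. Let $I^*=[t_0-4\ell^2,t_1+4\ell^2]\subset[0,T]$, and define
\[
\mu=\int_{I^*}\cD,\qquad\lambda=\int_{I^*}H,\qquad\phi=\int_{I^*}\!\int\frac{|\na h|^2}h,\qquad X=K^{\frac14}\big(\mu+\sqrt{\mu\lambda}\big)+\sqrt{\lambda\phi}.
\]
Then for $g=\pi$ and for $g=g_1$,
\[
\Big|\int_{t_0}^{t_1}\!\!\int ng\Big|\lesssim N\cN(t_0)+N^2X.
\]
\end{prop}
\begin{proof}
By \eqref{wente}, \eqref{g12} and Lemma \ref{level}, both choices satisfy $\|g\|_r\lesssim_rN^{2-2/r}$ and $\|\na g\|_2\lesssim N^2$. So Proposition \ref{dual} applies at the scale $\ell$, and gives
\begin{equation}\label{qb}
\|\na q\|_p\lesssim_pN^{1-\frac2p}\quad(2<p\le\infty),\qquad\|\na^2q\|_p+\|D_tq\|_p\lesssim N^{2-\frac2p}\quad(2\le p\le4).
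\end{equation}
We have $\mathcal J(t_1)=0$. Since $\int nq=\int\tau:\na^2q$, we also have $|\mathcal J(t_0)|\lesssim N\cN(t_0)$. Next,
\[
\int_{t_0}^{t_1}\!\!\int|\omega||\na h||\na q|\lesssim N^2\int_{t_0}^{t_1}\|\na h\|_2\le N^2\sqrt{\lambda\phi}.
\]

To bound $\Xi$, consider $v=c$, $v=2c+z_1$ and $v=2c+z_2$. Each is comparable to $c$, so $|\log v|\lesssim K$. Each solves $Lv=Vv$ with $|V|\lesssim|\na u|+|\tau|$, so $\|V\|_2\lesssim N$. Extend to $t<0$ by $u=0$, $v=v(0)$ and $V=-\Delta v(0)/v(0)$. Then $\|V\|_2\lesssim1$ there, because $\tau_0\in H^2$. Thus Proposition \ref{weights} applies to all three functions at the scale $\ell$.

Cover $[t_0,t_1]$ by consecutive intervals $J$ of length $\ell^2$, and extend $q$ by zero after $t_1$. H\"older's inequality and \eqref{qb} give
\[
\|\Upsilon\|_{L^2(J\times\R^2)}\lesssim K^{\frac14}N.
\]
By Lemma \ref{aniso} and the Cauchy--Schwarz inequality,
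\[
\sum_J\|c\na k\|_{L^2(J\times\R^2)}\lesssim N\big(\mu+\sqrt{\mu\lambda}\big).
\]
Integrating the inequality of Lemma \ref{ident} completes the proof.
\end{proof}

\section{Uniform-in-time estimates}
\subsection{The enstrophy for $b=1$}
\begin{prop}\label{enstrophy}
Let $b=1$. A smooth solution on $[0,T]$ with data \eqref{data} satisfies $\sup_{[0,T]}\|\na u\|_2\lesssim1$.
\end{prop}
\begin{proof}
Fix $j_0\ge1$ with $2^{j_0}>\|\na u_0\|_2$. For $j\ge j_0$, let $T_j$ be the first time at which $\|\na u\|_2=2^j$. Let $j_*$ be the largest index for which this time exists. We must bound $j_*$. By Lemma \ref{level}(2), $T_j-T_{j-1}\ge c_04^{-j}$.

Let $m$ be a large integer, to be fixed in Step 3, and $\ep=2^{-m}$. Until then, constants do not depend on $m$. Take $j<j_*$, large in terms of $m$. Put $N=2^j$, $t_1=T_j$ and $I_j=[T_{j-m-1},T_{j+1}]$.

\textbf{Step 1: The starting time and the duration.}
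By \eqref{ent}, there is a time in $[T_{j-m},T_{j-m+1}]$ at which $\cD\lesssim\ep^2N^2$. At that time $\cN\le C_2\ep N$, by \eqref{ent2} and Lemma \ref{level}(1). Let $t_0$ be the \emph{last} time before $t_1$ at which $\cN\le C_2\ep N$. For small $\ep$, Lemma \ref{level}(2) gives $t_1-t_0\ge c_0N^{-2}$. We use the notation of Proposition \ref{main} on $[0,T_{j+1}]$, and note that $I^*\subset I_j$.

Consider a time in $(t_0,t_1)$. If $c>3$ somewhere, then $K\cD\gtrsim1$ by Lemma \ref{level}(4). Otherwise $\|\tau\|_2\lesssim1$ and $A\gtrsim\|\na u\|_2^2$. In that case $\cN>C_2\ep N$ forces $A\gtrsim\ep^2N^2$ or $\cD\gtrsim1$. So $1\lesssim K\cD+(\ep N)^{-2}A$ on the whole interval. Integrating, we bound $t_1-t_0$, and hence
\begin{equation}\label{dur}
\lambda\lesssim K\mu+\lambda_j+(\ep N)^{-2}\int_{t_0}^{t_1}A,\qquad\lambda_j=\int_{I_j}(H-C_1)_+dt.
\end{equation}

\textbf{Step 2: The elastic force.}
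Equation \eqref{sig} gives
\[
L\det\tau=-2\sum_l\det\pa_l\tau-\tau:\na u-2a\det\tau.
\]
Up to Jacobians, which integrate to zero, $-\sum_l\det\pa_l\tau$ equals $|W|^2-W\cdot\na\tr\tau$. Therefore
\begin{equation}\label{W}
\|W\|_2^2=\frac12\frac d{dt}\int\det\tau+a\int\det\tau+\frac12\int\tau:\na u-\int ng_1+\int W\cdot\na g_2.
\end{equation}
Note that $\det\tau=(h-\frac12)^2-(c-h)\le(h-\frac12)^2$ and $|h-\frac12|\lesssim|\tau|$. By \eqref{hent} with $\Phi=(h-\frac12)^2$,
\[
\|h(t_1)-\tfrac12\|_2^2+2a\int_{t_0}^{t_1}\|h-\tfrac12\|_2^2\lesssim\ep^2N^2+N^2\mu.
\]
Also $|\int\tau:\na u|=|\int u\cdot W|\lesssim\|W\|_2$, and $t_1-t_0\le2\lambda$. Integrate \eqref{W}, and use \eqref{g12} and Proposition \ref{main}. The result is
\begin{equation}\label{Wsmall}
\int_{t_0}^{t_1}\|W\|_2^2\lesssim N^2(\ep+X)+\lambda.
\end{equation}

\textbf{Step 3: The cost of reaching the level $N$.}
Let $0<\vartheta\le c_0$. Averaging the first bound of Lemma \ref{level}(2) over $[t_1-\vartheta N^{-2},t_1]$, we get
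\[
\|W(t_1)\|_2\lesssim\Big(\vartheta N^4+\vartheta^{-1}N^2\int_{t_0}^{t_1}\|W\|_2^2\Big)^{\frac12}\lesssim\vartheta^{\frac12}N^2+\vartheta^{-\frac32}\int_{t_0}^{t_1}\|W\|_2^2.
\]
This controls $\int\tau:\na u$ at $t_1$. Now integrate \eqref{ens} over $[t_0,t_1]$. Using \eqref{Wsmall} and Proposition \ref{main} with $g=\pi$, we obtain
\[
1+N^{-2}\int_{t_0}^{t_1}A\lesssim\vartheta^{\frac12}+\vartheta^{-\frac32}(\ep+X+N^{-2}\lambda).
\]
Fix $\vartheta$, and then $m$, so that the terms $\vartheta^{1/2}$ and $\vartheta^{-3/2}\ep$ are absorbed. From now on constants may depend on this $m$.

For $N^{-2}\le\eta\le1$, Young's inequality gives
\[
X+N^{-2}\lambda\lesssim\eta\lambda+\eta^{-1}(K^{\frac12}\mu+\phi).
\]
Insert \eqref{dur}. For small $\eta$ the integral of $A$ is absorbed, and we are left with
\begin{equation}\label{cost}
1\lesssim\eta(j\mu_j+\lambda_j)+\eta^{-1}(j^{\frac12}\mu_j+\phi_j),\qquad j_1(\eta)\le j<j_*.
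\end{equation}
Here $\mu_j$ and $\phi_j$ are the integrals of $\cD$ and of $\int|\na h|^2/h$ over $I_j$.

\textbf{Step 4: Summation.}
The intervals $I_j$ have bounded overlap. So for $i<j_*$, \eqref{ent} and Lemma \ref{level}(3) give $\sum_{j\le i}\mu_j\lesssim1$ and $\sum_{j\le i}\lambda_j\lesssim i$. Sum \eqref{cost} over $j\le i$ and fix $\eta$ small. We find $i_0\lesssim1$ such that
\[
i\lesssim\int_0^{T_{i+1}}\!\!\int\frac{|\na h|^2}h\qquad\text{for }i_0\le i<j_*.
\]
Let $d_j=\int_{T_{j-1}}^{T_j}\cD$, so that $\sum d_j\lesssim1$. Apply \eqref{hent} with $\Phi=h\log2h-h+\frac12$. Since $\log2H\lesssim j$ on $[0,T_j]$, we conclude that
\[
i\lesssim1+\sum_{j_0<j\le i+1}jd_j\qquad\text{for }i_0\le i<j_*.
\]
Divide by $i^2$ and sum over $i$. The right side is then $\lesssim1+\sum d_j\lesssim1$, while the left side is at least $\log(j_*/i_0)$. Hence $j_*\lesssim1$.
\end{proof}

\subsection{The full estimate}
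\begin{prop}\label{full}
For $b\in\{-1,0,1\}$, a smooth solution with data \eqref{data} satisfies \eqref{UB} on its interval of existence. Moreover, $Y=\|\na(u,\tau)\|_2^2$ obeys
\begin{equation}\label{Y}
Y'+\|\Delta\tau\|_2^2\lesssim Y^2.
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1: The case $b=1$.}
Proposition \ref{enstrophy} and Lemma \ref{level} bound the supremum in \eqref{UB}. As $c\lesssim1$, Lemma \ref{entropy} gives $\int(\|\na\tau\|_2^2+a\|\tau\|_2^2)dt\lesssim1$, and $A\gtrsim\|\na u\|_2^2$. By \eqref{wente}, $|\int n\pi|\lesssim\|\na\tau\|_2\|\na u\|_2^2$. So \eqref{ens} yields $\int\|\na u\|_2^2dt\lesssim1$.

\textbf{Step 2: The case $b=0$.}
Now $Q:\tau=0$, so
\[
\sup_t\|(u,\tau)\|_2^2+\int_0^T(\|\na\tau\|_2^2+a\|\tau\|_2^2)dt\lesssim1.
\]
Let $N(t)=1+\sup_{[0,t]}\|\na u\|_2$ and $K=2+\log N$. Since $L|\tau|\le|\na u|$, Lemma \ref{known}(1) gives $\|\tau\|_\infty\lesssim N$. Then $\|\na\tau\|_4\lesssim N^{5/2}$, exactly as in Lemma \ref{level}(1). Splitting into low, middle and high frequencies as in \cite{BG}, we get for each $\eta>0$
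\[
\|\tau\|_\infty\le\eta+C_\eta K^{\frac12}\|\na\tau\|_2.
\]
For a large $C$, the quantity $\mathcal E=C+\frac12\|\na u\|_2^2-\int\tau:\na u$ is comparable to $1+\|\na u\|_2^2$. With $\eta$ small, \eqref{ens} and \eqref{wente} give
\[
\mathcal E'+\tfrac14\|\na u\|_2^2\lesssim K(\|\na\tau\|_2^2+a\|\tau\|_2^2)\mathcal E.
\]
Gronwall's lemma applied to $\log\sup_{[0,t]}\mathcal E$ shows that $N\lesssim1$. The same inequality then bounds $\int\|\na u\|_2^2dt$. Duhamel's formula bounds $\|\na\tau\|_2$, as before.

\textbf{Step 3: Proof of \eqref{Y}.}
Test \eqref{eq} with $-\Delta(u,\tau)$. The linear coupling and the Euler nonlinearity drop out. The remaining terms are bounded by
\[
C\|\na u\|_2\big(\|\na\tau\|_2\|\Delta\tau\|_2+\|\tau\|_2^{\frac12}\|\Delta\tau\|_2^{\frac32}\big).
\]
Young's inequality gives \eqref{Y}. Since $\int Y\,dt\lesssim1$, Gronwall's lemma bounds $\int\|\Delta\tau\|_2^2dt$.
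\end{proof}

\section{Optimal decay rates and uniform vanishing damping limit}
We write $\zeta=(u,\tau)$, and let $\Pi_r$ be the Fourier projection onto $\{|\xi|\le r\}$.

\subsection{Decay}
\begin{prop}\label{dec}
Let $\zeta$ be a global smooth solution with data \eqref{data}. Suppose that $\|\Pi_r\zeta(0)\|_2\le\delta+Rr$ for all $r>0$, where $R\ge1$. Then
\[
\|\zeta(t)\|_{H^1}^2+(1+t)\Big(\|\na\zeta(t)\|_2^2+\int_t^\infty\|\Delta\tau\|_2^2\Big)\lesssim\delta^2+\frac{R^2}{1+t}.
\]
\end{prop}
\begin{proof}
\textbf{Step 1: A Lyapunov functional.}
The $L^2$ estimate reads
\[
(\|\zeta\|_2^2)'+\|\na\tau\|_2^2+2a\|\tau\|_2^2\lesssim Y\|\tau\|_2^2.
\]
In \eqref{ens}, use \eqref{UB}, \eqref{wente} and $\|\tau\|_\infty^2\lesssim\|\Delta\tau\|_2$ to get
\[
\Big(\frac12\|\na u\|_2^2-\int\tau:\na u\Big)'+\frac14\|\na u\|_2^2\lesssim\|\na\tau\|_{H^1}^2+a\|\tau\|_2^2+Y^2.
\]
Add a small multiple of the second inequality to the sum of the first and \eqref{Y}. We obtain a functional $\mathcal E\sim\|\zeta\|_{H^1}^2$ with $\mathcal E'+c_1Y\le CY\mathcal E$. Since $\int_0^\infty Y\lesssim1$, the function $E=\mathcal E\exp(-C\int_0^tY)$ satisfies
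\begin{equation}\label{E}
E\sim\|\zeta\|_{H^1}^2,\qquad E'+c_2Y\le0.
\end{equation}

\textbf{Step 2: Low frequencies.}
The nonlinear terms of \eqref{eq} have $L^1$ norm $\lesssim\|\zeta\|_2Y^{1/2}$. So the $L^2$ estimate for $\Pi_r\zeta$ gives
\[
\|\Pi_r\zeta(t)\|_2\le\delta+CB(t)r,\qquad B(t)=R+\int_0^t\|\zeta\|_2Y^{\frac12}.
\]
Combine this with $\|(1-\Pi_r)\zeta\|_2\le r^{-1}Y^{1/2}$ and optimize in $r$. Since $Y\lesssim1\le B$, we find $E\le C_3(\delta^2+BY^{1/2})$.

On the initial interval where $E>2C_3\delta^2$, we thus have $E\lesssim BY^{1/2}$. There,
\[
B'\lesssim E^{\frac12}Y^{\frac12}\lesssim BYE^{-\frac12}\lesssim-B\,(E^{\frac12})'.
\]
It follows that $B\lesssim R$, and then that $E'\le-c_3E^2/R^2$. As $E$ is nonincreasing, $E\lesssim\delta^2+R^2/(1+t)$ for all $t$.

\textbf{Step 3: Derivatives.}
By \eqref{Y} and Gronwall's lemma, $Y(t)+\int_t^\infty\|\Delta\tau\|_2^2\lesssim Y(s)$ for $s\le t$. Average over $s\in[t/2,t]$ and use $\int_{t/2}^tY\lesssim E(t/2)$.
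\end{proof}

\subsection{Compactness and stability}
For $\nu>0$ both equations in \eqref{eq} are parabolic, and $H^1$ is subcritical. The standard local theory therefore continues a smooth solution as long as its $H^1$ norm is bounded. By Proposition \ref{full}, smooth viscous solutions with data \eqref{data} are global.

\begin{lemm}\label{compact}
Consider smooth solutions with $a,\nu\in[0,1]$ whose data converge in $H^1\times H^2$ to a pair satisfying \eqref{data}. They form a precompact set in $C([0,T];L^2)$ for each $T$. The same is true of the union of all the sets $\mathcal S(a,\nu)$.
\end{lemm}
\begin{proof}
By \eqref{UB}, $\zeta$ is bounded in $H^1$, $\pa_t\zeta$ in $H^{-1}$ and $P$ in $L^2$. This gives local compactness. Let $\chi_R$ be a cutoff which vanishes for $|x|\le R$ and equals $1$ for $|x|\ge2R$. Test \eqref{eq} with $\chi_R^2\zeta$. The term with $Q$ is $\lesssim\|\chi_R\tau\|_2\|\na(\chi_R\tau)\|_2$, and we obtain
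\[
\frac d{dt}\|\chi_R\zeta\|_2^2\lesssim R^{-1}+\|\chi_R\zeta\|_2^2.
\]
Hence the tails are uniformly small on $[0,T]$. These bounds pass to admissible solutions.
\end{proof}

\begin{lemm}\label{stab}
Let $\zeta$ and $\bar\zeta$ be solutions with the regularity \eqref{UB} and the same viscosity. Let their damping parameters be $a$ and $\bar a$. Then $y=\|\zeta-\bar\zeta\|_2$ satisfies
\[
y'\lesssim\Gamma y+|a-\bar a|\,\|\tau\|_2,
\]
where
\[
\Gamma=\min\big(\|\na\bar u\|_\infty,\nu^{-1}\|\na\bar u\|_2^2\big)+\|\na u\|_2^2+\|\bar\tau\|_\infty^2+\|\na\bar\tau\|_4^{4/3}.
\]
For $\nu=0$ the minimum is understood as $\|\na\bar u\|_\infty$.
\end{lemm}
\begin{proof}
Let $(U,\Sigma)=\zeta-\bar\zeta$. The energy identity for the difference is justified because $\pa_t(U,\Sigma)\in L^\infty_tH^{-1}$. In the term $Q(\na U,\bar\tau)$ we integrate by parts, as in \cite{CLYY}. This gives
\begin{align*}
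\tfrac12(y^2)'+\|\na\Sigma\|_2^2+\nu\|\na U\|_2^2\lesssim{}&\int|\na\bar u||U|^2+\|\na u\|_2\|\Sigma\|_4^2+|a-\bar a|\,\|\tau\|_2\,y\\
&+\|U\|_2\big(\|\bar\tau\|_\infty\|\na\Sigma\|_2+\|\na\bar\tau\|_4\|\Sigma\|_4\big).
\end{align*}
Apply $\|f\|_4^2\lesssim\|f\|_2\|\na f\|_2$ and Young's inequality.
\end{proof}

\subsection{Proofs of the main theorems}\mbox{}

\noindent\textbf{The proof of Theorem \ref{th1}.}
Mollify the data, and take positive viscosities which tend to $\nu$. By Lemma \ref{compact}, a subsequence of the smooth solutions converges. By Proposition \ref{full}, any such limit solves \eqref{eq} and satisfies \eqref{UB}. The uniqueness statements follow from Lemma \ref{stab}. \qed

\medskip
\noindent\textbf{The proof of Theorem \ref{th2}.}
For every $\delta>0$ there is $R$ such that $\|\Pi_r\zeta(0)\|_2\le\delta+Rr$ for all $r>0$. If $\zeta(0)\in\dot B^{-1}_{2,\infty}$, we may take $\delta=0$. The approximating data satisfy the same bound with $\delta+o(1)$ in place of $\delta$. So the conclusion of Proposition \ref{dec} holds for all admissible solutions, and both claims follow. \qed

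\medskip
\noindent\textbf{The proof of Theorem \ref{th3}.}
(1) By Lemma \ref{compact}, a subsequence converges in $C_{\rm loc}([0,\infty);L^2)$. A diagonal argument shows that the limit lies in $\mathcal S(0,\nu)$. By Theorem \ref{th2}, the convergence is uniform on $[0,\infty)$. Interpolation with \eqref{UB} gives convergence in $H^s$.

(2) Here constants may depend on $\nu$, on $C_0$ and on $\|\na u^0\|_{L^1L^\infty}$. Apply Lemma \ref{stab} with $\zeta=\zeta^a$ and $\bar\zeta=\zeta^0$. We have
\[
\|\tau^0\|_\infty^2\lesssim\|\tau^0\|_2\|\Delta\tau^0\|_2,\qquad\|\na\tau^0\|_4^2\lesssim\|\na\tau^0\|_2\|\Delta\tau^0\|_2.
\]
By Proposition \ref{dec}, the integrals of $\|\tau^0\|_\infty^2$ and $\|\na\tau^0\|_4^{4/3}$ over $[t,2t]$ are $O(t^{-1})$ and $O(t^{-2/3})$ for $t\ge1$. Together with \eqref{UB}, this bounds $\int_0^\infty\Gamma\,dt$ uniformly in $a$. Gronwall's lemma and \eqref{decay} then give
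\[
y(t)\lesssim\min\big(a(1+t)^{\frac12},(1+t)^{-\frac12}\big)\le a^{\frac12}.
\]

(3) Since $L^1\subset\dot B^{-1}_{2,\infty}$, the bound \eqref{decay} holds. Let $a'\in\{0,a\}$, and let $f$ be the trace of $\tau^{a'}$. It solves $(L+a')f=2b\,\tau:\na u$. With $\kappa=a'+|\xi|^2$,
\[
e^{\kappa t}\hat f(t,\xi)=\hat f(0,\xi)+\int_0^te^{\kappa s}\big(2b\,\widehat{\tau:\na u}-i\xi\cdot\widehat{uf}\big)(s,\xi)\,ds.
\]
Take $t=1/a$ and $|\xi|^2\le a$, so that $\kappa t\le2$. By \eqref{decay},
\[
\|uf\|_1\lesssim(1+s)^{-1},\qquad\|\tau:\na u\|_1\lesssim(1+s)^{-\frac32}.
\]
So the term with $uf$ is $O(a^{1/2}\log(2/a))$. For fixed $T$, the part $s\ge T$ of the other term is $O(T^{-1/2})$.

On $[0,T]$, the functions $\tau:\na u$ are tight in $L^1$ by Lemma \ref{compact}. As $a\to0$, the remaining part therefore equals
\[
2b\int_0^T\!\!\int\tau:\na u+o(1)=b\big(\|u_0\|_2^2-\|u(T)\|_2^2\big)+o(1),
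\]
by the kinetic energy identity for $\nu=0$. Letting $T\to\infty$, we obtain $e^{\kappa t}\hat f(t,\xi)=M+o(1)$, uniformly for $|\xi|^2\le a$. Consequently, on this disc,
\[
\widehat{\tr(\tau^a-\tau^0)}(a^{-1},\xi)=e^{-|\xi|^2/a}\big((e^{-1}-1)M+o(1)\big).
\]
Plancherel's identity gives the lower bound. \qed

\section{Conclusion}
For the three classical convected derivatives, the rest state of the planar stress-diffusive Oldroyd-B model attracts every admissible solution with positive conformation tensor, whatever its size. The bounds and the decay rates do not deteriorate as the viscosity and the damping tend to zero. For this reason both limits can be taken uniformly in time.

Two questions are left open. The first is whether the vorticity of a smooth inviscid solution can become unbounded. By Theorem \ref{th1}, the enstrophy and the stress would stay bounded at such a singularity. The second is the range $0<|b|<1$. There the quantity $A$ in \eqref{ens} is no longer nonnegative for a strongly anisotropic stress, and the argument of Section 5 does not apply.

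\end{document}
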